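\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Covariance inequalities by chords and conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the covariance inequalities of Bonnefont, Hillion and Saumard. On the line, it suffices to subtract a chord from one of the functions. Their Hu-type inequality for product measures then follows by conditioning on one coordinate. No determinant, covariance kernel or FKG inequality enters these two proofs.
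\end{abstract}

\maketitle

\section{Introduction}

Given a probability measure $\mu$, we write $\E$ for integration against $\mu$ and set
\[
\Cov_\mu(f,g)=\E[fg]-\E f\,\E g,\qquad f,g\in L^2(\mu).
\]
For the standard Gaussian measure $\gamma$ on $\R^d$, convexity controls this quantity in three ways. Hu \cite{Hu} proved that $\Cov_\gamma(f,g)\ge\sum_i\Cov_\gamma(f,x_i)\Cov_\gamma(g,x_i)$ for convex $f$ and $g$. Harg\'e \cite{Har} proved that a log-concave function uncorrelated with the coordinates has non-positive covariance with every convex function. Royen \cite{Roy} proved that even quasi-concave functions have non-negative covariance.

Bonnefont, Hillion and Saumard \cite{BHS} showed that on the line all three statements hold for an arbitrary measure, and they found analogues for product measures. The purpose of this note is to simplify their proofs.

\medskip

\textbf{Notations and hypotheses.} Throughout, $\mu=\mu_1\otimes\dots\otimes\mu_d$ is a probability measure on a product $I=I_1\times\dots\times I_d$ of open intervals, for instance $\R^d$. The functions $f,g:I\to\R$ are Borel and belong to $L^2(\mu)$. A function is \emph{quasi-concave} if its upper level sets are convex. A property holds \emph{in $x_i$} if it holds in this variable for all values of the others, and \emph{coordinatewise} if it holds in each $x_i$. Whenever evenness is mentioned, the intervals are symmetric about $0$.

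\medskip

The first main statement is \cite[Theorem 1.2]{BHS}, with log-concavity relaxed to quasi-concavity in the second item.

\begin{theo}\label{thm:line}
Let $d=1$ and let $\mu$ have a finite second moment.
\begin{enumerate}
\item If $f$ and $g$ are convex, then $\Var(\mu)\Cov_\mu(f,g)\ge\Cov_\mu(f,x)\Cov_\mu(g,x)$.
\item If $f$ is quasi-concave, $g$ is convex and $\Cov_\mu(f,x)=0$, then $\Cov_\mu(f,g)\le0$.
\item If $f$ and $g$ are even and quasi-concave, then $\Cov_\mu(f,g)\ge0$.
\end{enumerate}
\end{theo}

For positive densities on a compact interval and for finitely supported measures, item (1) goes back to Lupa\c{s} \cite{Lup}. We obtain (1) and (2) from a single pointwise inequality, by the classical sign-change method of Karlin and Novikoff \cite{KN}.

The second main statement is a derivative-free form of \cite[Theorem 1.4]{BHS}.

\begin{theo}\label{thm:product}
Let the $\mu_i$ have finite non-zero variances, and suppose that:
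\begin{itemize}
\item[(H1)] for each $i$, the functions $f$ and $g$ are both convex in $x_i$ or both concave in $x_i$;
\item[(H2)] for each $i<j$, the increments $f|_{x_j=t}-f|_{x_j=s}$ and $g|_{x_j=t}-g|_{x_j=s}$, where $s<t$, are all non-decreasing in $x_i$ or all non-increasing in $x_i$.
\end{itemize}
Then
\[
\Cov_\mu(f,g)\ge\sum_{i=1}^d\frac{\Cov_\mu(f,x_i)\Cov_\mu(g,x_i)}{\Var(\mu_i)}.
\]
\end{theo}

We prove it by induction, freezing the last coordinate. Chang and Chen \cite[Section 3.1]{CC}, following Kalai, Keller and Mossel \cite{KKM}, use this induction for two submodular or two supermodular functions on the uniform discrete cube. Theorem \ref{thm:line}(1) lets it run for arbitrary marginals. The weighted formulation of \cite{BHS} then follows by a change of variables.

\begin{coro}\label{cor:weights}
Let $I=\R^d$. For each $i$, let $A_i\in L^2(\mu_i)$ have a positive derivative $a_i$ and a non-zero variance. Suppose that for every $(i,j)$, the functions $\partial_j(\partial_if/a_i(x_i))$ and $\partial_j(\partial_ig/a_i(x_i))$ are both non-negative or both non-positive. Then
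\[
\Cov_\mu(f,g)\ge\sum_{i=1}^d\frac{\Cov_\mu(f,A_i(x_i))\Cov_\mu(g,A_i(x_i))}{\Var_{\mu_i}(A_i)}.
\]
\end{coro}

As complements, we also treat Theorems 1.7, 1.9 and 1.10 of \cite{BHS}, again one coordinate at a time. Their weighted forms are discussed in Remark \ref{rem:weights}. A function is \emph{unconditional} if it is coordinatewise even.

\begin{theo}\label{thm:uncond}
Let $f$ be unconditional.
\begin{enumerate}
\item If the $\mu_i$ are even and \textup{(H1)} holds, then $\Cov_\mu(f,g)\ge0$.
\item If the $\mu_i$ are even, $f$ is coordinatewise quasi-concave and $g$ is coordinatewise convex, then $\Cov_\mu(f,g)\le0$.
\item If $g$ is unconditional too and both functions are coordinatewise quasi-concave, then $\Cov_\mu(f,g)\ge0$.
\end{enumerate}
\end{theo}

In \cite{BHS}, item (2) requires $f$ and the $\mu_i$ to be log-concave.

For the last statement, $u$ is \emph{supermodular} if $u(x)+u(y)\le u(x\vee y)+u(x\wedge y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. For smooth $u$, this means that $\partial_{ij}u\ge0$ whenever $i\ne j$.

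\begin{theo}\label{thm:lsm}
Let $f$ and $g$ be coordinatewise convex, with $f>0$ and $\log f$ supermodular. Then $\Cov_\mu(f,g)\ge0$ in each of the following cases.
\begin{enumerate}
\item The $\mu_i$ have finite second moments, $g$ is supermodular, and $\Cov_\mu(f,x_i)=0$ for all $i$.
\item The $\mu_i$ are even, $f$ and $g$ are even, $g>0$, and $\log g$ is supermodular.
\end{enumerate}
\end{theo}

In \cite{BHS}, coordinatewise convexity is required of $\log f$, and in case (2) also of $\log g$, which is more restrictive.

\medskip

\textbf{Outline.} Section \ref{sec:line} proves Theorem \ref{thm:line}, and Section \ref{sec:product} proves Theorem \ref{thm:product} and its corollary. These two sections use nothing from the rest of the paper. The complements are proved in Sections \ref{sec:uncond} and \ref{sec:lsm}. Section \ref{sec:comments} compares the arguments with the earlier ones.

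\section{A chord approach in dimension one}\label{sec:line}

Here $d=1$. We shall use Chebyshev's inequality: two functions that are monotone in the same direction have non-negative covariance. It is read off from the identity
\begin{equation}\label{eq:cheb}
2\Cov_\mu(u,v)=\iint\big(u(s)-u(t)\big)\big(v(s)-v(t)\big)\,d\mu(s)\,d\mu(t).
\end{equation}

\subsection{Subtracting a chord}
The following lemma is a form of the criterion of \cite{KN}.

\begin{lem}\label{lem:chord}
Let $\mu$ have a finite second moment. Let $h\in L^2(\mu)$ satisfy $\E h=\E[xh]=0$, and suppose that $J=\{h\le0\}$ is an interval. Then $\E[hg]\ge0$ for every convex $g\in L^2(\mu)$.
\end{lem}

\begin{proof}
Since $\E h=0$, the interval $J$ is not empty. Suppose first that its endpoints $a\le b$ lie in $I$. Let $\ell$ be the affine function that agrees with $g$ at $a$ and $b$, or a supporting line at $a$ if $a=b$. By convexity, $g-\ell$ is non-positive on $[a,b]$ and non-negative off $(a,b)$. Hence $h(g-\ell)\ge0$ pointwise, and
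\[
\E[hg]=\E[h(g-\ell)]\ge0.
\]

In the remaining cases $h=0$ almost everywhere. This is clear if $J=I$. If exactly one endpoint $c$ of $J$ lies in $I$, then $(x-c)h$ has constant sign and mean zero. So $h=0$ almost everywhere off $c$, and $\E h=0$ takes care of a possible atom at $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}
(1) We may assume $\Var(\mu)>0$. The least-squares residual
\[
h=f-\E f-\frac{\Cov_\mu(f,x)}{\Var(\mu)}\,(x-\E x)
\]
is convex and orthogonal to $1$ and $x$. Lemma \ref{lem:chord} gives $\E[hg]\ge0$, which is the claim.

(2) Apply Lemma \ref{lem:chord} to $h=\E f-f$.

(3) If $|s|\le|t|$, then $f(s)\ge\min(f(-t),f(t))=f(t)$, and likewise $g(s)\ge g(t)$. So the integrand in \eqref{eq:cheb} is non-negative for $(u,v)=(f,g)$. \qed

\section{The conditioning method for product measures}\label{sec:product}

We first settle integrability, then carry out the induction, and finally restore the weights.

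\subsection{Reduction to compact support}\label{sec:compact}
Condition $\mu$ on compact boxes increasing to $I$. The resulting measures are products, and the covariances in Theorem \ref{thm:product} converge by dominated convergence. We may thus assume that $\mu$ is carried by a compact box in $I$.

A convex or concave function on $[a,b]$ is bounded in modulus by three times its largest modulus at $a$, $\frac{a+b}2$, $b$. Applying this in each variable, we see from (H1) that $f$ and $g$ are bounded on compact boxes. The integrals below are therefore finite for every value of the frozen variable.

\subsection{Proof of Theorem \ref{thm:product}}
After an increasing affine change of each coordinate, $\E x_i=0$ and $\E x_i^2=1$ for $1\le i\le d$. With the convention $x_0=1$, the claim becomes
\begin{equation}\label{eq:claim}
\E[fg]\ge\sum_{i=0}^d\E[x_if]\,\E[x_ig].
\end{equation}
We use induction on $d$, the case $d=0$ being an equality. For $0\le i<d$ and $t\in I_d$, put
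\[
f_i(t)=\E[x_i\,f(x_1,\dots,x_{d-1},t)],\qquad g_i(t)=\E[x_i\,g(x_1,\dots,x_{d-1},t)].
\]
Freezing $x_d=t$ preserves (H1) and (H2). The induction hypothesis, integrated in $t$, gives
\begin{equation}\label{eq:step}
\E[fg]\ge\sum_{i=0}^{d-1}\int f_ig_i\,d\mu_d.
\end{equation}
By (H1), $f_0$ and $g_0$ are both convex or both concave. Theorem \ref{thm:line}(1), applied to them or to their negatives, yields
\[
\int f_0g_0\,d\mu_d\ge\E f\,\E g+\E[x_df]\,\E[x_dg].
\]
For $1\le i<d$ and $s<t$, we have $f_i(t)-f_i(s)=\E[x_i(f|_{x_d=t}-f|_{x_d=s})]$, and similarly for $g$. By (H2) and Chebyshev's inequality in the centered variable $x_i$, these differences are all non-negative or all non-positive. Thus $f_i$ and $g_i$ are monotone in the same direction, and Chebyshev's inequality in $x_d$ yields
\[
\int f_ig_i\,d\mu_d\ge\E[x_if]\,\E[x_ig].
\]
Inserting these bounds in \eqref{eq:step} proves \eqref{eq:claim}. \qed

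\subsection{Proof of Corollary \ref{cor:weights}}
The map $x\mapsto y=A(x)=(A_1(x_1),\dots,A_d(x_d))$ sends $\R^d$ bijectively onto a product of open intervals, and $\mu$ to a product measure. The function $\tilde f=f\circ A^{-1}$ satisfies $\partial_i\tilde f(y)=\partial_if(x)/a_i(x_i)$, and similarly for $\tilde g=g\circ A^{-1}$. By hypothesis, $\partial_i\tilde f$ and $\partial_i\tilde g$ are therefore monotone in $y_j$, in the same direction. For $j=i$ this gives (H1), and for $j>i$ it gives (H2). Apply Theorem \ref{thm:product} to $\tilde f$ and $\tilde g$. \qed

\begin{remark}\label{rem:weights}\normalfont
The same substitution gives the weighted forms of Theorems \ref{thm:uncond}(1) and \ref{thm:lsm}. It preserves supermodularity. It also preserves the symmetries when $a_i$ and $\mu_i$ are even, since the centered primitive $A_i$ is then odd.

Evenness of $a_i$ is used in the proof of \cite[Theorem 1.7]{BHS} and must be read into its statement. Indeed, take $\mu=\gamma$ on $\R$, $a=e^x$, $f=\cosh x$ and $g=\cosh x-2e^x$. Then $(f'/a)'=(g'/a)'>0$, but $\Cov_\gamma(f,g)=-\Var_\gamma(f)<0$.
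\end{remark}

\section{The unconditional case}\label{sec:uncond}

As in \cite{BHS}, we apply the one-dimensional result to each coordinate in turn. Let $\E_k$ denote integration in $x_k$ alone, the result being viewed as a function on $I$.

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
An unconditional function is coordinatewise quasi-concave exactly when it is non-increasing in each $|x_i|$. Such a function is bounded on compact boxes. We may thus assume compact support as in Section \ref{sec:compact}, using symmetric boxes.

The three items of Theorem \ref{thm:line} give $\E_k[fg]\ge\E_kf\,\E_kg$ in cases (1) and (3), and the reverse inequality in case (2). In the first two cases we have used that $\E_kx_k=\E_k[x_kf]=0$ by parity. The pair $(\E_kf,\E_kg)$ satisfies the same hypotheses as $(f,g)$, because integration preserves evenness, convexity, concavity and monotonicity in $|x_i|$. Iterating over $k=1,\dots,d$ concludes the proof.
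\end{proof}

\section{The log-supermodular case}\label{sec:lsm}

Theorem \ref{thm:lsm} needs one more tool, the four functions inequality of Ahlswede and Daykin \cite{AD} in the form given by Karlin and Rinott \cite{KR}. We include its standard proof.

\subsection{The four functions inequality}
For $a,b,c,e\in[0,\infty]$, with $0\cdot\infty=0$,
\begin{equation}\label{eq:four}
a\le c,\quad b\le c,\quad ab\le ce\qquad\Longrightarrow\qquad a+b\le c+e.
\end{equation}
This is trivial if $c\in\{0,\infty\}$, and follows from $(c-a)(c-b)\ge0$ otherwise.

\begin{lem}\label{lem:four}
Let $u_1,\dots,u_4:I\to[0,\infty]$ be Borel, with $u_1(x)u_2(y)\le u_3(x\vee y)u_4(x\wedge y)$ for all $x,y$. Then $\E_ku_1,\dots,\E_ku_4$ satisfy the same inequality. Consequently $\E u_1\,\E u_2\le\E u_3\,\E u_4$.
\end{lem}

\begin{proof}
Freeze the other coordinates of $u_1,\dots,u_4$ at those of $x$, $y$, $x\vee y$, $x\wedge y$ respectively. This reduces the claim to $d=1$. For $s\le t$, \eqref{eq:four} gives
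\[
u_1(s)u_2(t)+u_1(t)u_2(s)\le u_3(t)u_4(s)+u_3(s)u_4(t).
\]
By symmetry this holds for all $s,t$, and we integrate it in both variables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lsm}}
For a given $k$, write $f^t=f|_{x_k=t}$ and $g^t=g|_{x_k=t}$.

(1) Normalize $\E f=1$. We show by induction on $k$ that $\E[fg]\ge\E g$ when $g$ depends only on $x_1,\dots,x_k$. The case $k=0$ is trivial.

Put $p(t)=\E f^t$ and $G(s,t)=\E[f^sg^t]/p(s)$. In $G$, the variables range over the set of full $\mu_k$-measure on which the sections of $f$ and $g$ lie in $L^2(\mu)$. For $s<t$, the function $D=g^t-g^s$ is coordinatewise non-decreasing. So for each $c\in\R$, Lemma \ref{lem:four} applies to
\[
(u_1,u_2,u_3,u_4)=(f^s\one_{\{D>c\}},\ f^t,\ f^t\one_{\{D>c\}},\ f^s).
\]
It shows that $\{D>c\}$ is at least as likely under $f^t\mu/p(t)$ as under $f^s\mu/p(s)$. Comparing the two means of $D$, we get $G(s,t)+G(t,s)\le G(s,s)+G(t,t)$. Integration against $p(s)p(t)\,d\mu_k(s)\,d\mu_k(t)$ gives the first inequality in
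\[
\E[fg]\ge\int\E[fg^t]\,p(t)\,d\mu_k(t)\ge\int\E[fg^t]\,d\mu_k(t)\ge\int\E g^t\,d\mu_k(t)=\E g.
\]
For the second, note that $p$ is convex, possibly infinite on a null set, and that $p-1$ is orthogonal to $1$ and $t$ in $L^2(\mu_k)$. For almost every $x$, Lemma \ref{lem:chord} therefore applies to $h=p-1$ and the convex function $t\mapsto g^t(x)$. We multiply the result by $f(x)$ and integrate. The third inequality is the induction hypothesis. Fubini's theorem applies because $\int\E|fg^t|\,p(t)\,d\mu_k(t)\le\|f\|_2\|g\|_2\|p\|_2$.

\smallskip
(2) Assume compact support as in Section \ref{sec:uncond}. The function $K(s,t)=\E[f^sg^t]$ is convex in each variable, and $K(-s,-t)=K(s,t)$. For $s\le t$, Lemma \ref{lem:four} applies to $(f^sg^t,f^tg^s,f^tg^t,f^sg^s)$. Hence, for all $s,t$,
\[
K(s,t)K(t,s)\le K(t,t)K(s,s).
\]
Taking $s=-t$ shows that $K(-t,t)=K(t,-t)\le K(t,t)$. By convexity, $K(s,t)$ and $K(t,s)$ are then at most $K(t,t)$ whenever $|s|\le|t|$. Now \eqref{eq:four} gives
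\[
K(s,t)+K(t,s)\le K(t,t)+K(s,s),
\]
and by symmetry this holds for all $s,t$. Integrating, we obtain $\E[\E_kf\,\E_kg]\le\E[fg]$. The pair $(\E_kf,\E_kg)$ satisfies the hypotheses again, the supermodularity of the logarithms being ensured by Lemma \ref{lem:four}. Iterate over $k=1,\dots,d$. \qed

\section{Comments on the earlier proofs}\label{sec:comments}

The sign-change lemma and the induction scheme are both known. The point of this note is that they suffice for the main results of \cite{BHS}.

In dimension one, \cite{BHS} gives two proofs of items (1) and (2). The first uses determinantal descriptions of convexity and log-concavity, the latter through a characterization due to Bobkov, and then Andreev's formula for $3\times3$ determinants. The second uses Hoeffding's covariance kernel, its total positivity and the FKG inequality in the plane. Here both items come from the inequality $h(g-\ell)\ge0$. Only one level set of $f$ matters in item (2), which explains why log-concavity is not needed. Item (3), proved in \cite{BHS} by a layer-cake decomposition, is Chebyshev's inequality in the variable $|x|$.

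For product measures, both proofs of Corollary \ref{cor:weights} in \cite{BHS} use weighted Hoeffding kernels and FKG inequalities. The tensorization proof applies the one-dimensional result first. This leaves coefficients depending on up to $d-1$ variables, so a multivariate correlation inequality is called for, however the one-dimensional result is proved. In \eqref{eq:step} the induction hypothesis is applied first. The coefficients $f_i$ and $g_i$ then depend on one variable, and \eqref{eq:cheb} is enough. The proof in \cite{CC} has the same order, but concerns only uniform two-point marginals, for which Theorem \ref{thm:line}(1) is an identity.

Finally, the proof of Theorem \ref{thm:lsm}(1) follows a pattern familiar from the theory of the directionally convex order: remove the positive dependence, then compare the marginals in the convex order. See \cite{MS} for related comparisons.

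\end{document}
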